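\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,natbib,parskip,booktabs,hyperref}
\hypersetup{hidelinks}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\square$}

\begin{document}

\title{Dynamic prices\\ and the order of arrival}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a seller who knows the values of $n$ unit-demand buyers, may change her prices after each arrival, but does not know who will arrive next. \cite{bcgg} left open the complexity of maximising her revenue. We show that computing the revenue she can guarantee is PSPACE-complete, and that under a standard complexity assumption no efficient scheme approximates it within $(\log n)^{1-\eta}$ for any fixed $\eta>0$. This nearly matches the known $O(\log n)$ approximation. We then ask how much she gains over static envy-free prices. With ample supply, the largest possible gain is a factor of $(1+o(1))\ln\ln n$. With arbitrary supply, it is $O(\sqrt{\log n})$. Hence repricing cannot in general recover the logarithmic factor that static prices lose relative to the total surplus.
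\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

When \cite{pigou} ranked the forms of price discrimination, he placed at the top a monopolist who sells every unit for the most that anybody will pay for it. Such a monopolist needs to know her customers, and she also needs to keep them apart. If she must display a single list of prices, then a bargain meant for one customer may be taken by another, and much of the surplus escapes her.

For buyers who each want one item, the cost of a single list is well understood. \cite{guruswami} introduced the problem of finding revenue-maximising `envy-free' prices, showed that it is APX-hard, and gave an $O(\log n)$ approximation. Following \cite{briest}, \cite{cckk} showed that this approximation is close to the best possible.

A more recent literature allows the seller to change the list as buyers come and go. \cite{ceff} proved that such dynamic prices can achieve optimal welfare in unit-demand markets, whatever the order of arrival and however ties are broken; see \cite{bef} and \cite{bkk} for extensions. \cite{bcgg} brought revenue into this model. They considered four notions of envy-freeness and three assumptions about the order of arrival, and obtained an algorithm or a hardness result in all cases but one. The exception, marked `Open' in their Table~1, is the original model of dynamic pricing, in which each buyer considers only current prices and the seller does not know the order.\footnote{In their terms, this is revenue maximisation under weak envy-freeness with an unspecified order. They observe that the $O(\log n)$ approximation of \cite{guruswami} still applies. We know of no earlier hardness result for this case.}

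In this paper, we settle that case. To see why it differs from the static problem, consider the following market, with one copy of each item.

\begin{center}
\begin{tabular}{lccccc}
\toprule
 & $a$ & $b$ & $c$ & $d$ & $e$\\
\midrule
Ann & 10 & 10 & 10 & 0 & 0\\
Bob & 11 & 10 & 12 & 12 & 0\\
Cat & 11 & 12 & 10 & 0 & 12\\
\bottomrule
\end{tabular}
\end{center}

The total surplus is 34. A static list that serves Ann must offer $a$, $b$ or $c$ for at most 10. Each of these choices leaves Bob and Cat with a combined utility of at least 2, so revenue is at most 32. Excluding Ann is worse. Now suppose that the seller offers $a$ for 10, and $d$ and $e$ for 11. If Bob comes first, he pays 11. The seller then replaces $a$ by $c$, which would have tempted Bob but does not tempt Cat, and collects 22 from the remaining buyers. The case of Cat is symmetric, and if Ann comes first the seller earns 34. She can thus guarantee 33.

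The seller gains here because the population changes as trade proceeds. We obtain three main results about this effect. First, it can encode a game of alternating moves, so that computing the seller's guarantee is PSPACE-complete. Second, it disappears when departing buyers are backed by enough identical ones to keep the population nearly stationary. This yields an approximation-preserving reduction from static pricing, and hence nearly tight inapproximability. Third, the effect can be unboundedly large, but it grows very slowly. We determine its asymptotic size when supply is ample, and give a weaker upper bound for all markets.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:exact} treats the exact problem, and Section~\ref{sec:approx} treats approximation. Section~\ref{sec:value} compares dynamic with static revenue, and Section~\ref{sec:conc} discusses what remains to be done.

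\section{Static and dynamic prices}\label{sec:model}

A market has a set $N$ of $n$ buyers and a finite set $J$ of indivisible items. Buyer $i$ wants at most one item and values item $j$ at $v_{ij}\ge0$. Buying nothing is an option $\varnothing$ with value and price zero. Given prices $p\in[0,\infty]^I$ on a set $I\subseteq J$, buyer $i$ demands
\[
D_i(p)=\operatorname*{arg\,max}_{j\in I\cup\{\varnothing\}}\,(v_{ij}-p_j).
\]
An infinite price withholds an item, as does any price above all the values. We write $W$ for the largest total value of a matching of buyers to items, and assume that $W>0$. Supply is \emph{ample} if the items are divided into goods, each having at least $n$ identical copies.

\begin{definition}
An \emph{envy-free outcome} for buyers $T\subseteq N$ and items $I\subseteq J$ consists of prices $p$ and choices $\mu(i)\in D_i(p)$, for $i\in T$, such that no item is chosen twice. The largest revenue $\sum_{i\in T}p_{\mu(i)}$ of such an outcome is denoted by $E(T,I)$.
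\end{definition}

Under dynamic pricing, the seller posts prices on the remaining items. One of the remaining buyers then arrives, takes an option that he demands, and leaves. The seller observes this and posts new prices. Like \cite{bcgg}, we consider both the case in which the seller breaks ties and the case in which the buyers do.

\begin{definition}
Set $R^+(\emptyset,I)=R^-(\emptyset,I)=0$. For nonempty $T$, the \emph{guaranteed revenues} are
\begin{align*}
R^+(T,I)&=\sup_p\ \min_{i\in T}\ \max_{j\in D_i(p)}\ \bigl\{p_j+R^+(T\setminus\{i\},I\setminus\{j\})\bigr\},\\
R^-(T,I)&=\sup_p\ \min_{i\in T}\ \min_{j\in D_i(p)}\ \bigl\{p_j+R^-(T\setminus\{i\},I\setminus\{j\})\bigr\}.
\end{align*}
\end{definition}

We drop the arguments of $E$, $R^+$ and $R^-$ when they are $(N,J)$. Pricing schemes are deterministic throughout. It therefore makes no difference whether the order is fixed in advance or is chosen by an adversary who watches the prices, and we use the second description. Let $H_n=1+1/2+\dots+1/n$.\footnote{Proofs appear in Appendix~\ref{app}.}

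\begin{proposition}\label{prop:bench}
In every market, $E\le R^-\le R^+\le W\le H_nE$.
\end{proposition}

These inequalities adapt known arguments, and we include them for later use. The first rests on a price perturbation of the kind used by \cite{ceff} and \cite{bcgg}. The last is essentially the reserve price argument of \cite{guruswami}.

A seller who knows the order can collect $W$: she offers each buyer only his item in an optimal matching, at his value. One might therefore read `optimal' more strictly, as requiring a scheme to do as well in every order as it could if that order were known. Our next result disposes of this version of the problem.

\begin{proposition}\label{prop:full}
The following are equivalent:
\begin{enumerate}
\item $R^+=W$.
\item $R^-=W$.
\item $E=W$.
\item Some matching of value $W$ uses only pairs $(i,j)$ with $v_{ij}=\max_{i'\in N}v_{i'j}$.
\end{enumerate}
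In particular, these conditions can be tested in polynomial time.
\end{proposition}

The proof sends the buyers in increasing order of their utility in a competitive equilibrium. In that order, a buyer who has already left cannot value an item more than its efficient recipient does, so his departure is of no help to the seller. Outside this special case the seller must accept some loss, and we now turn to the problem of minimising it.

\section{The complexity of optimal prices}\label{sec:exact}

\begin{proposition}\label{prop:pspace}
Given a market with integer values and an integer $Z$, it is PSPACE-complete to decide whether $R^+\ge Z$, and also to decide whether $R^-\ge Z$. Both problems remain PSPACE-complete when all values lie in $\{0,1,\dots,n\}$, whether or not supply is required to be ample.
\end{proposition}

The construction extends the example in the introduction. One buyer plays the part of Ann. To avoid losing her, the seller must always offer one of several cheap items, and each cheap item forces a particular pattern of discounts to the other buyers. Those buyers stand for the literals of a quantified Boolean formula, and their departures record a truth assignment.

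The adversary can extract at most one unit of discount for each variable, and one more at the end. To extract all of them, he must take the variables in order. At an existential variable, the seller offers the discount to just one of the two literals, and so dictates his move. She avoids the final discount exactly when the resulting assignment satisfies the formula.

\section{Replicated markets}\label{sec:approx}

Proposition~\ref{prop:pspace} does not rule out good approximations. To address these, we look for markets in which dynamic prices have almost no advantage over static ones.

\begin{definition}
Given a market with $n$ buyers and ample supply, its \emph{$K$-fold replica} has $K$ copies of each buyer and $nK$ copies of each good.
\end{definition}

\begin{proposition}\label{prop:replica}
Let $E$ be the optimal envy-free revenue of a market with $n$ buyers and ample supply. Let $0<\varepsilon\le1$ and $K=\lceil4n^2/\varepsilon^2\rceil$. Then the guaranteed revenues $R_K^-$ and $R_K^+$ of the $K$-fold replica satisfy
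\[
KE\le R_K^-\le R_K^+\le(1+\varepsilon)KE.
\]
Moreover, suppose that a polynomial-time scheme guarantees revenue $KE/\alpha$ in the replica. Then envy-free prices with revenue at least $E/((1+\varepsilon)\alpha)$ in the original market can be found in time polynomial in its size and $1/\varepsilon$.
\end{proposition}

The adversary cannot simply send the types in rotation, since the seller would then know who comes next. He instead favours types that are currently offered a low price, and also types of which many copies remain. The first consideration holds payments down to their average. The second keeps the population close to its initial composition.\footnote{The analysis uses a quadratic potential in the manner of \cite{blackwell}.}

We combine this with a theorem of \cite{cckk} on \emph{unit-demand min-buying pricing}. In that problem, there are $m$ goods in unlimited supply and $n$ buyers, each with a set of goods and a budget. A buyer takes the cheapest good in his set if he can afford it, and the seller chooses static prices to maximise revenue. Their theorem states that, for every fixed $\eta>0$, no polynomial-time algorithm approximates this problem within $(\log(n+m))^{1-\eta}$ unless $\mathrm{NP}\subseteq\mathrm{QP}$. Here QP is deterministic quasi-polynomial time.

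\begin{proposition}\label{prop:inapprox}
Fix $0<\eta<1$. Unless $\mathrm{NP}\subseteq\mathrm{QP}$, no polynomial-time scheme guarantees revenue $R^-/(\log n)^{1-\eta}$ in every market with $n\ge2$ buyers. This holds even if the seller breaks ties and supply is ample.
\end{proposition}

The $O(\log n)$ approximation is thus optimal up to a factor of $(\log n)^{o(1)}$.

\section{The value of repricing}\label{sec:value}

In a large replica, repricing is worth almost nothing. We now ask how much it can be worth in general. Proposition~\ref{prop:bench} bounds the ratio $R^+/E$ by $H_n$. Since the ratio $W/E$ can be as large as $H_n$, one might expect this bound to be of the right order.\footnote{Consider identical items and buyers with values $1,1/2,\dots,1/n$. Then $W=H_n$ and $E=1$.} It is not.

\begin{proposition}\label{prop:ample}
If supply is ample, then
\[
R^+\le E\Bigl(1+\ln\frac WE\Bigr)\le E\,(1+\ln H_n).
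\]
Conversely, there are markets with $n$ buyers and ample supply in which $R^-\ge(1-o(1))\,E\ln\ln n$ as $n\to\infty$.
\end{proposition}

For the upper bound, observe that with ample supply every list posted by the dynamic seller could also serve as a static list. The payments that it asks of all remaining buyers therefore sum to at most $E$. The adversary sends the buyer who is asked for the smallest share of his value. This share can rise only as the population thins out. The lower bound uses a market, with exponentially many goods, in which the seller can tailor her list to every possible set of remaining buyers.

This argument fails when supply is limited. Many buyers may now demand the same item, so a posted list need not correspond to any envy-free outcome. In particular, the seller can display one attractive item to keep many rich buyers away from a bargain, although only one of them could actually buy it. Nevertheless, the ratio remains well below $H_n$.

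\begin{proposition}\label{prop:general}
In every market, $R^+\le48\sqrt{WE}\le48\sqrt{H_n}\,E$.
\end{proposition}

To prove this, we let the adversary consult a fictitious market in which each item has $c$ copies. Each item also has a reserve price, which is high if the item might tempt a rich buyer who has yet to arrive. If every remaining buyer has positive utility in the fictitious market, then we can construct a profitable envy-free outcome, and so the remaining surplus must be small. Otherwise, the adversary can find a buyer who either pays little or takes an item that is scarce even with $c$ copies. Payments for scarce items can be charged to the fictitious market at a rate of $1/c$. Balancing these considerations produces the square root.

\section{Concluding remarks}\label{sec:conc}

We have determined the complexity of revenue-maximising dynamic pricing with an unknown order of arrival, which was the remaining case in the classification of \cite{bcgg}. The exact problem is PSPACE-complete, and its approximability is logarithmic up to lower-order factors. We have also found that the freedom to change prices, which secures optimal welfare, does much less for revenue.

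Several questions remain. First, we have not determined the largest value of $R^+/E$ under limited supply. Our results place it between $(1-o(1))\ln\ln n$ and $O(\sqrt{\log n})$. Second, our lower bound uses exponentially many goods, and the ratio may be smaller when there are few. Finally, a seller who randomises against a fixed order may earn more than the deterministic seller studied here, and it would be useful to know how much more.

\newpage
\appendix

\section{Proofs}\label{app}

For a vector $z$ and a set $X$, we write $z(X)=\sum_{x\in X}z_x$. We put $B=\max_{i,j}v_{ij}$ and $t^+=\max\{t,0\}$.

We repeatedly use duality for the assignment problem \citep{ss}. Take real weights $a_{ij}$ and a positive integer $c$. An \emph{assignment} gives each buyer at most one item and gives each item to at most $c$ buyers. Its maximum weight equals
\begin{equation}\label{eq:dual}
\min\Bigl\{\sum_iy_i+c\sum_j\pi_j\ :\ y\ge0,\ \pi\ge0,\ y_i+\pi_j\ge a_{ij}\text{ for all }i,j\Bigr\}.
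\end{equation}
For any optimal assignment and any minimiser $(y,\pi)$, assigned pairs satisfy $y_i+\pi_j=a_{ij}$, buyers with $y_i>0$ are assigned, and items with $\pi_j>0$ have $c$ buyers. It follows that if $a_{ij}=v_{ij}-r_j$ with $r\ge0$, then every buyer demands his assigned option at prices $r+\pi$.

Let $(u,q)$ be a minimiser for $a=v$ and $c=1$. The prices $q$ are envy-free and every item with a positive price is sold. Hence
\begin{equation}\label{eq:uq}
v_{ij}\le u_i+q_j,\qquad u_i\le B,\qquad u(N)\le W,\qquad q(J)\le E.
\end{equation}

The first lemma is a version of the equilibrium with reserve prices in \cite{guruswami}.

\begin{lemma}\label{lem:mono}
If $T\subseteq T'$ and $I\subseteq I'$, then $E(T,I)\le E(T',I')$.
\end{lemma}

\begin{proof}
Let $(p,\mu)$ be envy-free for $(T,I)$, and let $I_0$ be the set of items sold. Consider the weights $v_{ij}-p_j$ on $T'\times I_0$. Among the matchings of maximum weight, choose one, $\nu$, that covers the most items.

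Suppose that $\nu$ misses some $j\in I_0$. Follow the path from $j$ to its buyer under $\mu$, then to his item under $\nu$, and so on. Since $\mu$ covers $I_0$, this path ends at a buyer who is unmatched in $\nu$. Give every buyer on the path his item under $\mu$. Each of them demands that item at $p$, so the weight does not fall, and one more item is covered. This is a contradiction.

Thus $\nu$ covers $I_0$. Take a minimiser $(y,\pi)$ of \eqref{eq:dual} for these weights with $c=1$. Post $p+\pi$ on $I_0$ and withhold everything else. Together with $\nu$, this is envy-free for $(T',I')$ and earns at least $p(I_0)$.
\end{proof}

\begin{lemma}\label{lem:cells}
The supremum defining $R^+$ is attained. If the values are integers, then $R^+$ and $R^-$ are integers and can be computed in polynomial space.
\end{lemma}

\begin{proof}
We may restrict prices to $[0,B+1]$. Fix $(T,I)$ and a pattern $\mathcal D=(D_i)_{i\in T}$ of demand sets. Let $C$ be the set of prices that induce exactly this pattern, and suppose that $C$ is nonempty. Its closure is defined by the bounds on prices and the inequalities
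\[
p_j-p_k\le v_{ij}-v_{ik}\qquad(i\in T,\ j\in D_i,\ k\in I\cup\{\varnothing\}).
\]
The closure is compact and is preserved by coordinatewise maxima, so it has a greatest point $\bar p$. If the values are integers, rounding all prices up preserves the inequalities, and so $\bar p$ is integral.

On $C$, the expression inside the supremum is a continuous, nondecreasing function of $p$. Therefore
\[
R^+(T,I)=\max_{\mathcal D}\ \min_{i\in T}\ \max_{j\in D_i}\ \bigl\{\bar p_j+R^+(T\setminus\{i\},I\setminus\{j\})\bigr\},
\]
where $\mathcal D$ ranges over the patterns that occur. The same holds for $R^-$ with the inner maximum replaced by a minimum. Since $D_i(\bar p)\supseteq D_i$, the supremum for $R^+$ is attained at some $\bar p$.

Patterns have polynomial size. Linear programming decides whether a pattern occurs and finds $\bar p$. The recursion has depth $n$ and involves integers of size at most $nB$, so it runs in polynomial space.
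\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bench}]
The inequalities $R^-\le R^+\le W$ are immediate.

We prove $E(T,I)\le R^-(T,I)$ by induction on $|T|$. Take an envy-free outcome $(p,\mu)$ with revenue $e$, and let $T_0$ be the set of buyers who pay a positive price. Form a directed graph on $T_0$ with an arc $i\to i'$ whenever $\mu(i')\in D_i(p)$. Give its strongly connected components distinct numbers in $\{1,\dots,n\}$ so that no arc leads to a lower number. If $i$ lies in component number $k$, post the price $p_{\mu(i)}-(n+1-k)\varepsilon$ on $\mu(i)$. Withhold all other items.

For small $\varepsilon>0$, a buyer $i\in T_0$ takes an item $\mu(i')\in D_i(p)$ with $i'$ in his own component. Reassigning items along a cycle through the arc $i\to i'$ gives an envy-free outcome at $p$ for $T_0\setminus\{i\}$ and the other offered items. Its revenue is $e-p_{\mu(i')}$. If instead a buyer outside $T_0$ takes some $\mu(i')$, we obtain the same revenue by deleting $i'$. If he takes nothing, the outcome on $T_0$ is unaffected. In every case, Lemma~\ref{lem:mono} and the induction hypothesis show that the seller can guarantee $e-n\varepsilon$ in total. Now let $\varepsilon\to0$.

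For the last inequality, let $f(r)$ be the maximum weight of a matching under the weights $v_{ij}-r$, where $r\ge0$. This function is piecewise linear, with $f(0)=W$ and $f(B)=0$. Away from its breakpoints, $-f'(r)$ is the size $k(r)$ of any optimal matching. By \eqref{eq:dual}, that matching is envy-free at prices that are all at least $r$, so $rk(r)\le E$. Hence the set of $r$ with $k(r)\ge k$ has measure at most $E/k$, and $W=\int_0^Bk(r)\,dr\le H_nE$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
If (4) holds, price each matched item at its highest value and withhold the rest. This gives (3). Proposition~\ref{prop:bench} shows that (3) implies (2) and that (2) implies (1).

Suppose that (1) holds. By Lemma~\ref{lem:cells}, some scheme earns $W$ in every order. In every order, then, the final matching is optimal and every buyer has zero utility. Any remaining buyer might arrive next, so at every step $p_j\ge v_{i'j}$ for all remaining buyers $i'$ and remaining items $j$.

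Send the buyers in increasing order of $u_i$, and suppose that $i$ buys $j$. If $i'$ comes later, then $v_{i'j}\le p_j=v_{ij}$. If $i'$ came earlier, then
\[
v_{i'j}\le u_{i'}+q_j\le u_i+q_j=v_{ij},
\]
where the equality holds because the final matching is optimal. This proves (4). Condition (4) can be tested by solving two assignment problems.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pspace}]
Membership in PSPACE follows from Lemma~\ref{lem:cells}. For hardness, we reduce from deciding the truth of
\[
Q_1x_1\cdots Q_\ell x_\ell\ \varphi(x_1,\dots,x_\ell),
\]
where each $Q_t$ is $\exists$ or $\forall$ and $\varphi$ is in disjunctive normal form. This problem is PSPACE-complete, being the complement of the version in conjunctive normal form \citep{sm}. Put $h=\ell+1$.

\emph{The market.} There is one \emph{anchor} buyer, and there are $2\ell+1$ \emph{active} buyers divided into stages. For $t\le\ell$, stage $t$ contains the buyers $(t,0)$ and $(t,1)$, where $(t,b)$ stands for the literal $x_t=b$. Stage $h$ contains a single buyer $z$.

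Each active buyer has a private item, which he values at $2h$ and everybody else values at zero. All other items are \emph{menu items}. The anchor values every menu item at $h$. An active buyer $i$ values menu item $g$ at $h+d_{ig}$, where $d_{ig}\in\{0,1,h\}$ is specified as follows.
\begin{itemize}
\item A \emph{stage-$t$ item}, for $1\le t\le h$, has a \emph{guard} from stage $t-1$ (unless $t=1$). If $t\le\ell$ and $Q_t=\exists$, it also has a \emph{bit} $b$. There is one item for each choice of guard and bit. We set $d_{ig}=h$ for the guard, and $d_{ig}=0$ for all other buyers of stages below $t$. We set $d_{ig}=1$ for buyers of stage $t$ or above, except that $d_{ig}=0$ for buyer $(t,1-b)$ if the item has a bit $b$.
\item Each term of $\varphi$ has a \emph{term item}. We set $d_{ig}=h$ for the buyers standing for its literals, and $d_{ig}=0$ otherwise.
\item The \emph{end item} has $d_{zg}=h$, and $d_{ig}=0$ otherwise.
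\end{itemize}
The market has polynomial size, and all values are at most $2h=n$. The argument below applies whether there is one copy of each item or there are $n$ copies.

Define the \emph{shortfall} of the anchor as $h$ minus her payment, and that of an active buyer as $2h$ minus his payment. Shortfalls are nonnegative. Revenue equals $Z_0=h+2h(2\ell+1)$ minus the total shortfall. We show that $R^+\le Z_0-h$ if the formula is false, and that $R^-\ge Z_0-\ell$ if it is true. The choice $Z=Z_0-\ell$ then proves both claims.

\emph{Suppose that the formula is false.} At the start of step $t\le h$, the adversary maintains the following conditions. Exactly one buyer from each stage below $t$ has left, and nobody else has. The shortfall so far is at least $t-1$. The formula is false when its first $t-1$ variables are set according to the departed buyers.

If no menu item is priced at $h$ or less, he sends the anchor. She pays nothing, so the shortfall reaches $h$. Otherwise, fix a menu item $g$ priced at $h$ or less. An active buyer $i$ can obtain utility $d_{ig}$ from it and values no item above $2h$. His shortfall would therefore be at least $d_{ig}$. If a remaining buyer has $d_{ig}=h$, the adversary sends him and is done.

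Suppose that no remaining buyer has $d_{ig}=h$. Then $g$ is not the end item, because $z$ remains. It is not a term item, because the departed buyers would then satisfy that term, contrary to the falsity of the remaining formula. So $g$ is a stage-$s$ item whose guard, if any, has left. This implies $s\le t$.

If $t=h$, the adversary sends $z$. If $t\le\ell$ and $Q_t=\forall$, both buyers of stage $t$ have $d_{ig}=1$, and he sends one who keeps the formula false. If $t\le\ell$ and $Q_t=\exists$, at least one of them has $d_{ig}=1$. He sends that one, and the formula stays false because it is false for both values of $x_t$. In each case the shortfall rises by at least 1. It is therefore at least $h$ after step $h$.

\emph{Suppose that the formula is true.} Fix a winning strategy for the existential player and a small $\varepsilon>0$. Once the anchor has left, the seller offers only private items, each at $2h-2\varepsilon$. Until then, she selects a menu item $g$ and offers it at $h-\varepsilon$. She also offers the private item of each remaining active buyer $i$ at $2h-d_{ig}-2\varepsilon$, and withholds everything else. The anchor strictly prefers $g$, and each active buyer strictly prefers his private item. In particular, no menu item is sold before the anchor arrives. Ignoring terms of order $\varepsilon$, the anchor has no shortfall and buyer $i$ has shortfall $d_{ig}$.

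If $z$ has left, the seller selects the end item. Otherwise, if all the buyers of some term have left, she selects its term item. In either case there is no further shortfall. In all other cases, let $t-1$ be the highest stage from which a buyer has left, with $t=1$ if nobody has left. She selects a stage-$t$ item whose guard has left. If that item needs a bit and a buyer has left from every earlier stage, she applies the winning strategy to the values given by the first departure from each of those stages. If some earlier stage has had no departure, she picks the bit arbitrarily.

Under this scheme, every shortfall is 0 or 1. A shortfall of 1 occurs only when the arriving buyer's stage is higher than that of every buyer who has already left. For the total to reach $h$, there must therefore be such arrivals from stages $1,2,\dots,h$, in this order. Each is the first departure from its stage, and the arrival from stage $t$ occurs while a stage-$t$ item is offered. At an existential stage, that arrival must be the buyer $(t,b)$, where $b$ is the seller's bit.

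The first $\ell$ of these arrivals thus form a play of the winning strategy, and so they satisfy some term. But then a term item is on offer when $z$ arrives, or else the anchor has left. Either way, $z$ has no shortfall, which is a contradiction. The total shortfall is therefore at most $\ell+2n\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

The next two arguments about ample supply share an observation. Given the posted prices, assign to each good the lowest price of any remaining copy. Let $x_i$ be the highest price among the options that buyer $i$ demands at these prices. If he arrives next, he pays at most $x_i$. Moreover, we can post these prices on all copies in the original market and give each buyer a separate copy of his most expensive demanded option. Doing so gives an envy-free outcome, and hence
\begin{equation}\label{eq:static}
\sum_{i\in N}x_i\le E.
\end{equation}

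\begin{proof}[Proof of Proposition~\ref{prop:replica}]
Replicating an optimal envy-free outcome and applying Proposition~\ref{prop:bench} gives $R_K^-\ge KE$.

For the upper bound, call the original buyers \emph{types}. Let $c_i$ be the number of remaining buyers of type $i$, and let $\bar c$ be the average of these numbers. Put $\lambda=\varepsilon B/n$. As long as every $c_i$ is positive, the adversary sends a type that minimises $x_i-\lambda c_i$. Let $S^*$ be the largest value of $\sum_ix_i$ encountered during these steps. A minimum is at most an average, so the chosen type satisfies
\[
x_i\le S^*/n+\lambda(c_i-\bar c).
\]
Let $Q=\sum_i(c_i-\bar c)^2$. Sending type $i$ changes $Q$ by $1-1/n-2(c_i-\bar c)$. Since $Q$ starts at zero and is never negative, the sum of $c_i-\bar c$ over these steps is at most half their number. There are at most $nK$ steps, so they yield at most $KS^*+\varepsilon BK/2$.

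At the last of these steps, the chosen type has $c_i=1$. Every type $i'$ then satisfies $\lambda(c_{i'}-1)\le x_{i'}-x_i\le B$, and so $c_{i'}\le2n/\varepsilon$. The remaining buyers pay at most $2n^2B/\varepsilon\le\varepsilon BK/2$ in total. The seller's revenue is therefore at most
\[
K(S^*+\varepsilon B)\le(1+\varepsilon)K\max\{S^*,B\}.
\]
Both $S^*$ and $B$ are revenues of envy-free outcomes in the original market. The former comes from the construction behind \eqref{eq:static}, and the latter is achieved or exceeded by the uniform price $B$. This proves the upper bound. The adversary is efficient, so simulating him against a given scheme and returning the better of these two price lists proves the final claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inapprox}]
Take an instance of unit-demand min-buying pricing with $n$ buyers and $m$ goods. Let each buyer value the goods in his set at his budget, and all other goods at zero. With ample supply, the optimal envy-free revenue $E$ is exactly the optimum of that instance.

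Apply Proposition~\ref{prop:replica} with $\varepsilon=1$. The replica has polynomial size and $4n^3$ buyers, and $R_K^-\ge KE$. A scheme of the kind described would therefore give a polynomial-time approximation of the original instance within $2(\log(4n^3))^{1-\eta}$. For large $n+m$, this is below $(\log(n+m))^{1-\eta/2}$. The theorem of \cite{cckk} now gives $\mathrm{NP}\subseteq\mathrm{QP}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ample}]
Put $b_i=\max_jv_{ij}$, so that $W=b(N)$. The adversary first sends any buyers with $b_i=0$, who pay nothing. Thereafter, when the remaining set is $T$, he sends a buyer $i\in T$ who minimises $x_i/b_i$. By \eqref{eq:static},
\[
x_i\le b_i\min\Bigl\{1,\frac E{b(T)}\Bigr\}\le\int_{b(T)-b_i}^{b(T)}\min\Bigl\{1,\frac Ew\Bigr\}\,dw.
\]
Summing gives $R^+\le E(1+\ln(W/E))$. The second inequality follows from Proposition~\ref{prop:bench}.

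For the converse, take an integer $L\ge3$ and put $A=\ln L$. There are $L$ levels of buyers. Level $k$ has $L^{L-k}$ buyers, each with weight $b_i=\beta_k=L^{k-L}$. Thus each level has total weight 1, and there are at most $L^L$ buyers. For every nonempty set $T$ of buyers, put
\[
\rho_T=\frac A{A+b(T)}.
\]
Create a good $(T,k)$ for each such $T$ and each level $k$. A buyer $i$ of level $l$ values this good at
\[
\begin{cases}
\beta_l & \text{if $k=l$ and $i\in T$,}\\
(1-\rho_T)\beta_l & \text{if $k<l$ and $i\in T$,}\\
\beta_l & \text{if $k<l$ and $i\notin T$,}\\
0 & \text{otherwise.}
\end{cases}
\]

When the remaining set is $T$, let the seller offer each good $(T,k)$ at the price $\rho_T\beta_k$ and withhold the other goods. A remaining buyer of level $l$ strictly prefers $(T,l)$ to every other option, and pays $\rho_Tb_i$. Since $b_i\le1$, this payment is at least the integral of $A/(A+1+w)$ over $[b(T)-b_i,b(T)]$. Therefore
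\[
R^-\ge\int_0^L\frac A{A+1+w}\,dw=A\ln\frac{A+1+L}{A+1}.
\]

Now consider an envy-free outcome with positive revenue. Let $l$ be the lowest level at which some buyer pays a positive price. He buys a good $(T,k)$ with $k\le l$, at a price of at most $\beta_l$. Every buyer $i$ of a higher level could take that item for at most $b_i/L$. He therefore pays at most $\rho_Tb_i+b_i/L$ if $i\in T$, and at most $b_i/L$ otherwise. The higher levels together pay at most $\rho_Tb(T)+1\le A+1$, and level $l$ pays at most 1. Hence $E\le A+2$, and so $R^-/E\ge(1-o(1))\ln L$.

Given $n$, take the largest $L$ with $L^L\le n$. Add buyers with zero values to bring their number up to $n$, and supply $n$ copies of each good. The extra buyers affect neither bound, and $\ln L=(1-o(1))\ln\ln n$.
\end{proof}

For Proposition~\ref{prop:general}, fix a pricing scheme together with its rule for breaking ties. Recall the vectors $u$ and $q$ from \eqref{eq:uq}.

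\begin{lemma}\label{lem:phase}
Suppose that buyers $T$ and items $I$ remain, and let $c$ be a positive integer. The adversary can reach a state $(T',I')$ with $u(T')\le c^2E$ while the seller collects at most
\[
6u(T)/c+2q(I\setminus I').
\]
\end{lemma}

\begin{proof}
We may assume that $T$ is nonempty. The sets $T$ and $I$ stay fixed throughout the proof, and $S\subseteq T$ denotes the buyers who currently remain. Put $m_i=u_i/c$.

\emph{Step 1: the fictitious market.} For reserve prices $r\in[0,B]^I$ and $y\in\mathbb R_+^T$, define
\[
\pi_j(y,r)=\Bigl(\max_{i\in T}(v_{ij}-y_i)-r_j\Bigr)^+,\qquad
\Phi(y,r)=y(T)+c\sum_{j\in I}\pi_j(y,r).
\]
Minimising $\Phi(\cdot,r)$ is problem \eqref{eq:dual} for the weights $v_{ij}-r_j$. Write $\Omega(r)$ for the minimum.

We claim that there is a greatest minimiser $y(r)$, and that it is nonincreasing in $r$. This is a standard comparative static \citep{topkis,dg}, which we verify directly. Let $r\le r'$, and take any $y$ and $y'$. Fix $j$, and put $a=\max_i(v_{ij}-y_i)$ and $a'=\max_i(v_{ij}-y_i')$. The corresponding maximum for $y\vee y'$ is at most $\min\{a,a'\}$, and that for $y\wedge y'$ equals $\max\{a,a'\}$. Convexity of $t\mapsto t^+$ gives
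\[
(\min\{a,a'\}-r_j)^++(\max\{a,a'\}-r_j')^+\le(a-r_j)^++(a'-r_j')^+.
\]
Summing over $j$, we obtain
\[
\Phi(y\vee y',r)+\Phi(y\wedge y',r')\le\Phi(y,r)+\Phi(y',r').
\]
So if $y$ and $y'$ are minimisers for $r$ and $r'$ respectively, then $y\vee y'$ is a minimiser for $r$. Since the set of minimisers is compact, the claim follows.

\emph{Step 2: the reserve prices.} For $S\subseteq T$, define
\[
F_S(r)_j=\max\bigl(\{0\}\cup\{m_i: i\in S,\ v_{ij}\ge y_i(r)\}\bigr).
\]
This map takes finitely many values, all in $[0,B]^I$. It is nondecreasing in $S$ and, by Step~1, in $r$. Iterating it from zero therefore reaches its least fixed point $r^S$, which is nondecreasing in $S$. In Steps 3 and 4, we write $r=r^S$, $y=y(r)$ and $\pi_j=\pi_j(y,r)$. Note that $v_{ij}\le y_i+r_j+\pi_j$ for all $i\in T$ and $j\in I$.

\emph{Step 3: when to stop.} The adversary stops as soon as $y_i>0$ for every $i\in S$. This happens at the latest when $S$ is empty. By duality, there is then an assignment with capacity $c$ that gives each $i\in S$ an item $j(i)$ satisfying
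\[
v_{ij(i)}=y_i+r_{j(i)}+\pi_{j(i)}.
\]
Buyer $i$ demands $j(i)$ at prices $r+\pi$. Also $v_{ij(i)}\ge y_i$, so the fixed point property gives $r_{j(i)}\ge m_i$.

For each item assigned to a member of $S$, retain just one such member. The retained buyers have an envy-free outcome at prices $r+\pi$. Each item was assigned to at most $c$ buyers, so its revenue is at least $m(S)/c=u(S)/c^2$. Lemma~\ref{lem:mono} gives $u(S)\le c^2E$, as required.

\emph{Step 4: whom to send.} Suppose that some buyer in $S$ has $y_i=0$, and let the seller post prices $p$. Let $w_i\ge0$ be the utility that $i\in S$ would obtain at these prices, and put
\[
X=\{i\in S: w_i\ge y_i-2m_i\}.
\]
This set is nonempty. The adversary sends a buyer $i\in X$ with the largest $m_i$. We claim that if this buyer takes an item $j$, then
\begin{equation}\label{eq:payment}
p_j\le2\pi_j+4m_i.
\end{equation}
Since $i\in X$, we have $p_j=v_{ij}-w_i\le r_j+\pi_j+2m_i$. This gives \eqref{eq:payment} if $p_j\ge2r_j$.

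If instead $p_j<2r_j$, then $r_j>0$. By the fixed point property, some $i'\in S$ has $m_{i'}=r_j$ and $v_{i'j}\ge y_{i'}$. He could buy $j$, so
\[
w_{i'}\ge v_{i'j}-p_j>y_{i'}-2m_{i'}.
\]
Thus $i'\in X$. The choice of $i$ now gives $p_j<2m_{i'}\le2m_i$, and \eqref{eq:payment} again holds.

\emph{Step 5: adding up.} Let $j_1,\dots,j_h$ be the items sold before the adversary stops, in order of sale. Let $r^t$ be the vector of reserve prices when $j_t$ is sold, and put $\pi^t=\pi_{j_t}(y(r^t),r^t)$. Since $S$ shrinks, $r^1\ge\dots\ge r^h$.

For $0\le t\le h$, define $s^t$ by setting $s^t_{j_k}=r^k_{j_k}$ for $k\le t$, and $s^t_j=B$ for every other item. For $t\ge1$, we have $s^t\ge r^t$, with equality at $j_t$. Hence $y(s^t)\le y(r^t)$, and so $\pi_{j_t}(y(s^t),s^t)\ge\pi^t$. An item with reserve price $B$ contributes nothing to $\Phi$. Therefore
\[
\Omega(s^{t-1})\le\Phi(y(s^t),s^{t-1})=\Omega(s^t)-c\,\pi_{j_t}(y(s^t),s^t)\le\Omega(s^t)-c\,\pi^t.
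\]
Summing over $t$, and using $\Omega(s^0)=0$ and \eqref{eq:uq}, we find that
\[
c\sum_{t=1}^h\pi^t\le\Omega(s^h)\le\Phi(u|_T,s^h)\le u(T)+c\,q(I\setminus I').
\]
By \eqref{eq:payment}, the seller collects at most $2\sum_t\pi^t+4u(T)/c\le6u(T)/c+2q(I\setminus I')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $K\ge0$ be the least integer with $u(N)\le4^{K+1}E$. Then $4^KE\le W$: this follows from $E\le W$ if $K=0$, and from minimality and \eqref{eq:uq} otherwise.

The adversary applies Lemma~\ref{lem:phase} successively with $c=2^k$, for $k=K,K-1,\dots,0$. Phase $k$ begins with the remaining buyers satisfying $u(T)\le4^{k+1}E$, and ends with $u(T')\le4^kE$. During this phase, the seller collects at most $24\cdot2^kE$ plus twice the sum of $q_j$ over the items sold.

After the last phase, the remaining buyers have total $u_i$ at most $E$. Since $v_{ij}\le u_i+q_j$, they pay at most $E$ plus the sum of $q_j$ over the remaining items. No item is sold twice, and $q(J)\le E$. Total revenue is therefore at most
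\[
24(2^{K+1}-1)E+E+2q(J)\le48\cdot2^KE\le48\sqrt{WE}.
\]
The second inequality in the proposition follows from $W\le H_nE$.
\end{proof}

\end{document}
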